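\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Bin packing and the four-genus of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that computing the smooth four-genus of a two-bridge knot is NP-hard; it is already NP-hard to decide whether the signature bound is attained. The proof uses Donaldson's theorem to extract a solution of a bin packing problem from a surface in the four-ball. We also show that the least second Betti number of a negative-definite filling of a lens space is NP-hard to approximate within some constant factor greater than one.
\end{abstract}

\maketitle

\section{Introduction}
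\label{sec:intro}

The four-genus $g_4(K)$ of a knot $K$ in $S^3$ is the least genus of a smooth connected oriented surface in the four-ball with boundary $K$. Murasugi \cite{mur} proved that $g_4(K)\ge|\sigma(K)|/2$, where $\sigma$ is the signature. Two-bridge knots are a natural first test for any method of computing $g_4$, since each is described by a single fraction $p/q$. Using Donaldson's theorem \cite{don}, Lisca \cite{lisca} listed those with $g_4=0$, and membership in his list can be checked in time polynomial in $\log p$. Much less is known in positive genus. The amphichiral case is settled in \cite{survey}, the average four-genus is bounded above in \cite{bklmr}, and Feller--McCoy \cite{fm} showed that the smooth and topological four-genera can differ. Does Lisca's theorem extend to an efficient procedure for the four-genus of every two-bridge knot?

The answer is no, unless $\mathrm{P}=\mathrm{NP}$.

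\begin{maintheorem}\label{thm:bridge}
It is NP-hard to decide whether a two-bridge knot $K$, given by its standard alternating diagram, satisfies $g_4(K)=|\sigma(K)|/2$. In particular, computing the four-genus of a two-bridge knot is NP-hard.
\end{maintheorem}

The same holds if the input is the pair $(p,q)$ in binary, since this pair can be computed from the diagram in polynomial time. De Mesmay, Rieck, Sedgwick and Tancer \cite{dmrst} proved that the four-ball Euler characteristic of links is NP-hard, using links with an unbounded number of components. We know of no earlier hardness result for the four-genus of alternating knots.

The source of the difficulty is easiest to see for connected sums of two-stranded torus knots. We say that positive integers $b_1,\dots,b_r$ can be \emph{packed} into bins of sizes $a_1,\dots,a_k$ if there is a map $h:\{1,\dots,r\}\to\{1,\dots,k\}$ with
$$\sum_{h(j)=i}b_j\le a_i\qquad\mbox{for every }i.$$
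Let $T_{2,a}$ denote the torus knot with signature $1-a$, and $T_{2,-a}$ its mirror image. Combinations of two torus knots were studied by Livingston--Van Cott \cite{lv}; the next result allows any number of summands.

\begin{maintheorem}\label{thm:sums}
Let $a_1,\dots,a_k$ and $b_1,\dots,b_r$ be odd integers greater than one, and suppose that
$$K=T_{2,a_1}\#\cdots\#T_{2,a_k}\#T_{2,-b_1}\#\cdots\#T_{2,-b_r}$$
has $\sigma(K)\le0$. Then $g_4(K)=|\sigma(K)|/2$ if and only if $b_1,\dots,b_r$ can be packed into bins of sizes $a_1,\dots,a_k$.
\end{maintheorem}

We prove Theorems \ref{thm:bridge} and \ref{thm:sums} together in Section \ref{sec:knots}. In Section \ref{sec:lens} we turn to lens spaces, and to the invariant
$$\beta(L)=\min\{b_2(W)\mid W\mbox{ is a smooth negative-definite 4-manifold},\ \partial W=L\}.$$
The problem of determining $\beta(L)$ was taken up by Aceto--McCoy--Park \cite{amp}. Lisca's theorem describes the lens spaces with $\beta=0$. At the other extreme, \cite{amp} classifies those whose canonical plumbing attains the minimum, and Fung--Park \cite{fp} classify those for which it is within one of the minimum. For general lens spaces even an approximate answer is hard to obtain.

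\begin{maintheorem}\label{thm:lens}
There is a constant $\delta>0$ for which it is NP-hard to approximate $\beta(L(p,q))$ within a factor of $1+\delta$. This holds even if $p/q$ is given as a negative continued fraction with coefficients written in unary.
\end{maintheorem}

The four-dimensional tools that we use are known. Definiteness of a branched double cover was used to improve on the signature bound in \cite{os06,fm}, and the rigidity of chains of vectors of square two is a standard part of lattice embedding arguments, as in \cite{lisca,os12,amp}. Our surfaces are built by cutting a knot into summands and cancelling mirror images, as in \cite{bklmr}. Our fillings are built by tubing spheres together and rationally blowing down, as in \cite{amp}. The new point is that, for suitable continued fractions, the obstruction and the construction are governed by the same packing problem.


\section{Lattices and plane graphs}
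\label{sec:prelim}

This section fixes conventions and collects the lemmas used in both reductions. All four-manifolds are smooth, compact and oriented. We write $\zz^N$ for the lattice with an orthonormal basis $e_1,\dots,e_N$. Donaldson's theorem \cite{don} states that the intersection form of a closed positive-definite four-manifold is isomorphic to some $\zz^N$, with no hypothesis on the fundamental group.

Given a string $\mathbf w=(w_1,\dots,w_\ell)$ of integers $w_i\ge2$, let $\Lambda(\mathbf w)$ be the lattice with basis $v_1,\dots,v_\ell$ and nonzero products $v_i\cdot v_i=w_i$ and $v_i\cdot v_{i\pm1}=-1$. The linear plumbing $X(\mathbf w)$ with weights $-w_i$ has intersection form $-\Lambda(\mathbf w)$. Its boundary $L(\mathbf w)$ is the lens space $L(p,q)$, where $p/q=[w_1,\dots,w_\ell]^-$ is the negative continued fraction. The \emph{dual} string $\mathbf w^*$ is the expansion of $p/(p-q)$, so that $L(\mathbf w^*)=-L(\mathbf w)$. We write $2^{[l]}$ for a run of $l$ twos. The next lemma is Riemenschneider's point rule \cite{rie}; compare \cite[Section 2]{os12}.

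\begin{lemma}\label{lem:dual}
If $s\ge1$ and $c_1,\dots,c_s\ge3$, then the strings
$$(2^{[l_0]},c_1,2^{[l_1]},c_2,\dots,2^{[l_{s-1}]},c_s,2^{[l_s]})$$
and
$$(l_0+2,\,2^{[c_1-3]},\,l_1+3,\,2^{[c_2-3]},\dots,l_{s-1}+3,\,2^{[c_s-3]},\,l_s+2)$$
are dual.
\end{lemma}

\begin{lemma}\label{lem:run}
Suppose $l\ge4$ and $\Lambda(2^{[l]})$ is embedded in $\zz^N$. After relabelling the basis and changing signs, we have $v_i=e_{i-1}-e_i$ for $i=1,\dots,l$. Orthogonal copies of such lattices involve disjoint sets of basis vectors.
\end{lemma}

\proof
We may take $v_1=e_0-e_1$ and $v_2=e_1-e_2$. Then $v_3$ is either $-e_0-e_1$, or $e_2-e_3$ for a new basis vector $e_3$. In the first case $v_3\equiv v_1\pmod 2$, which is incompatible with $v_4\cdot v_3=-1$ and $v_4\cdot v_1=0$. For $i\ge4$, induction shows that $v_i$ has equal coefficients on $e_0,\dots,e_{i-2}$. These vanish because $v_i\cdot v_i=2$, and so $v_i=e_{i-1}-e_i$ with $e_i$ new. For the same reason, a vector of square two which is orthogonal to all the $v_i$ involves none of $e_0,\dots,e_l$.
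\endproof

We describe alternating knots by their Tait graphs. Let $G$ be a connected plane graph without loops, with a root vertex $v_0$. It determines an alternating diagram of a link $K(G)$, in which the vertices of $G$ are the white regions and the edges are the crossings. Let $\Lambda(G)$ be the positive-definite lattice with basis the vertices other than $v_0$, in which $v\cdot v=\deg v$, and $-v\cdot v'$ is the number of edges joining $v$ to $v'\ne v$. Of the two alternating diagrams we choose the one whose black surface has Goeritz form $\Lambda(G)$.

We use the following standard facts. The link $K(G)$ is a knot if and only if $\det\Lambda(G)$ is odd. A one-point union of graphs gives a connected sum. Two vertices joined by $a$ parallel edges give $T_{2,a}$, and a cycle of length $b$ gives $T_{2,-b}$. Finally, if $G-v_0$ is a path whose vertices have degrees $w_1,\dots,w_\ell\ge2$ in $G$, then $G$, drawn as a fan, gives the standard alternating diagram of a two-bridge link, and $\Lambda(G)=\Lambda(\mathbf w)$.

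For a set $S$ of vertices not containing $v_0$, let $c_S=\sum_{v\in S}v$ and let $E(S)$ be the set of edges with exactly one end in $S$. Thus $c_S\cdot c_S=|E(S)|$. Recall that a vector $c$ is \emph{characteristic} if $c\cdot x\equiv x\cdot x\pmod2$ for all $x$.

\begin{lemma}\label{lem:sig}
Suppose that $K=K(G)$ is a knot and that $c_S$ is characteristic in $\Lambda(G)$. Then the oriented smoothing of a crossing keeps its two white regions apart if and only if the corresponding edge lies in $E(S)$. Moreover,
$$\sigma(K)=\rank\Lambda(G)-c_S\cdot c_S.$$
\end{lemma}

\proof
Place the point at infinity in the region $v_0$. The diagram then has even winding number about each white region. Let $S'$ be the set of white regions where it is $2$ modulo $4$. At a crossing, the two white regions have equal winding numbers if the oriented smoothing joins them, and winding numbers differing by two otherwise. So the smoothing keeps them apart exactly for the edges in $E(S')$.

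As we travel round a white region $v$, the orientation of the knot reverses relative to our direction precisely at the corners not in $E(S')$. There is an even number of such corners, so $c_{S'}\cdot v\equiv\deg v\pmod 2$. Hence $c_{S'}$ is characteristic. As $\det\Lambda(G)$ is odd, characteristic vectors are unique modulo two, and $S'=S$. The formula is now that of Gordon--Litherland \cite{gl}, since $E(S)$ is the set of crossings of type II.
\endproof

\begin{lemma}\label{lem:ones}
In the situation of Lemma \ref{lem:sig}, suppose that $g_4(K)=-\sigma(K)/2$, and let $N=c_S\cdot c_S$. Then there is an embedding of $\Lambda(G)$ in $\zz^N$ which takes $c_S$ to $e_1+\dots+e_N$.
\end{lemma}

\proof
Let $Y$ be the branched double cover of $K$. The double cover $P$ of $B^4$ branched along the pushed-in black surface has boundary $Y$ and intersection form $\Lambda(G)$ \cite{gl}. Let $W$ be the double cover of $B^4$ branched along a connected oriented surface of genus $g=g_4(K)$ bounded by $K$. Then $b_2(W)=2g$ and $W$ has signature $\sigma(K)=-2g$ \cite{kt}, so it is negative-definite. It is also spin, being part of the double cover of $S^4$ branched along a closed oriented surface \cite{nag}.

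Thus $X=P\cup_Y(-W)$ is closed and positive-definite, and by Lemma \ref{lem:sig} we have $b_2(X)=\rank\Lambda(G)-\sigma(K)=N$. By Donaldson's theorem its intersection lattice is $\zz^N$.

Since $H_1(Y)$ has odd order, the Mayer--Vietoris sequence shows that each $x\in\zz^N$ has an odd multiple of the form $\lambda+w$, where $\lambda\in\Lambda(G)$ and $w$ comes from $H_2(W)$. The vector $w$ has even square and is orthogonal to $\Lambda(G)$. Therefore, modulo two,
$$x\cdot x\equiv\lambda\cdot\lambda\equiv c_S\cdot\lambda\equiv c_S\cdot x.$$
It follows that all $N$ coefficients of $c_S$ are odd. Their squares sum to $N$, so each is $\pm1$, and we may change signs to make them positive.
\endproof


\section{Two-bridge knots}
\label{sec:knots}

The knots in Theorems \ref{thm:bridge} and \ref{thm:sums} belong to a common family. Let $a_1,\dots,a_k\ge1$ and $b_1,\dots,b_r\ge3$ be odd. Let $G_0$ be the graph consisting of
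\begin{itemize}
\item a root $v_0$;
\item vertices $u_1,\dots,u_k$, with $u_i$ joined to $v_0$ by $a_i$ parallel edges;
\item cycles $\Gamma_1,\dots,\Gamma_r$ of lengths $b_1,\dots,b_r$, which pass through $v_0$ and are otherwise disjoint from each other and from the $u_i$.
\end{itemize}
Let $G$ be a plane graph obtained by adding $d\ge0$ edges to $G_0$, each joining some $u_i$ to a vertex of some $\Gamma_j-v_0$. Assume that $K=K(G)$ is a knot.

Take $S=\{u_1,\dots,u_k\}$. Then $c_S\cdot u_i=u_i\cdot u_i$. A vertex $v$ of $\Gamma_j-v_0$ meeting $t$ of the added edges has $c_S\cdot v=-t$ and $v\cdot v=2+t$. So $c_S$ is characteristic, and Lemma \ref{lem:sig} gives
\begin{equation}\label{eq:sig}
-\sigma(K)=d+\sum_{i=1}^k(a_i-1)-\sum_{j=1}^r(b_j-1).
\end{equation}

\begin{proposition}\label{prop:surface}
If $b_1,\dots,b_r$ can be packed into bins of sizes $a_1,\dots,a_k$, then $K$ bounds an oriented ribbon surface of genus $-\sigma(K)/2$.
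\end{proposition}

\begin{proposition}\label{prop:pack}
For each $j$, choose a path in $\Gamma_j-v_0$ consisting of $l_j\ge1$ vertices which have degree two in $G$. If $g_4(K)=-\sigma(K)/2$, then $l_1+1,\dots,l_r+1$ can be packed into bins of sizes $\deg u_1,\dots,\deg u_k$.
\end{proposition}

\proof[Proof of Proposition \ref{prop:surface}]
We use two kinds of band move. By Lemma \ref{lem:sig}, deleting an edge at $u_i$ is the oriented smoothing of a crossing, which is an oriented band move. The same lemma shows that the boundary of the region $u_i$ is coherently oriented. Hence a flat band across this region is also an oriented band move. Its effect on the graph is to split $u_i$ into two vertices, dividing the edges at $u_i$ into two consecutive groups. Neither move changes the orientations at the remaining crossings, so both can be repeated.

First delete the $d$ added edges. Let $h$ be a packing, and fix $i$. If $h^{-1}(i)$ is empty, delete all but one of the $a_i$ edges at $u_i$. Otherwise delete edges at $u_i$ until $\sum_{h(j)=i}b_j$ remain, and then use $|h^{-1}(i)|-1$ splittings to replace $u_i$ by vertices of degrees $b_j$, for $j\in h^{-1}(i)$. In either case the number of moves made at $u_i$ is
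$$(a_i-1)-\sum_{h(j)=i}(b_j-1).$$
By \eqref{eq:sig}, the total number of moves is $-\sigma(K)$.

The resulting graph is a one-point union of single edges, the cycles $\Gamma_j$, and one bundle of $b_j$ parallel edges for each $j$. It represents the ribbon knot
$$J=\#_{j=1}^r\left(T_{2,b_j}\#T_{2,-b_j}\right).$$
The moves trace out an oriented cobordism from $K$ to $J$ whose critical points are all saddles. Both ends are knots, so it is connected and has genus $-\sigma(K)/2$. Cap it off with a ribbon disk for $J$.
\endproof

\proof[Proof of Proposition \ref{prop:pack}]
Embed $\Lambda(G)$ in $\zz^N$ as in Lemma \ref{lem:ones}. The equation $u_i\cdot c_S=u_i\cdot u_i$ says that the coefficients of $u_i$ have the same sum as their squares, so each is $0$ or $1$. As $\sum_iu_i=c_S=e_1+\dots+e_N$, the supports $B_i$ of the vectors $u_i$ partition $\{1,\dots,N\}$. Also $|B_i|=\deg u_i$.

A vertex on one of the chosen paths has square two and is orthogonal to every $u_i$. It therefore has the form $e_x-e_y$, with $x$ and $y$ in the same set $B_i$. Let $A_j$ be the union of the supports of the vertices on the $j$th path. Consecutive vertices have overlapping supports, so $A_j$ is contained in a single set $B_{h(j)}$. These $l_j$ vertices are linearly independent and each has coefficient sum zero, so $|A_j|\ge l_j+1$.

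Vertices on different paths are orthogonal, and orthogonal vectors of the form $e_x-e_y$ have disjoint supports. Thus the sets $A_j$ are pairwise disjoint, and $h$ is the required packing.
\endproof

\proof[Proof of Theorem \ref{thm:sums}]
Take $G=G_0$. Sufficiency follows from Proposition \ref{prop:surface} and Murasugi's inequality. Necessity is Proposition \ref{prop:pack} with $l_j=b_j-1$.
\endproof

\proof[Proof of Theorem \ref{thm:bridge}]
The bin packing problem asks whether given positive integers $s_1,\dots,s_r$ can be packed into $\kappa$ bins of size $C$. It is NP-complete even when the numbers are written in unary \cite[Problem SR1]{gj}. Replacing $\kappa$ by $\min(\kappa,r)$ does not change the answer, and instances with $\sum s_j>\kappa C$ can be rejected at once. So we assume that $\kappa\le r$ and $\sum s_j\le\kappa C$.

Set
$$M=4r+4,\qquad b_j=Ms_j+1,\qquad A=MC+2r+1.$$
Let $k=r+1$, and put $a_i=A$ for $i\le\kappa$ and $a_i=1$ for $i>\kappa$. All the $a_i$ and $b_j$ are odd. Form $G$ from $G_0$ by joining one end of the path $\Gamma_j-v_0$ to $u_j$ and the other end to $u_{j+1}$, for each $j$. Then $d=2r$, and $G-v_0$ is a path with degree sequence
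$$\mathbf w=(a_1+1,\ I_1,\ a_2+2,\ I_2,\ \dots,\ a_r+2,\ I_r,\ a_{r+1}+1),$$
where $I_j=(3,2^{[b_j-3]},3)$. Drawn as a fan, $G$ gives the standard diagram of a two-bridge link $K$. It has $\sum a_i+\sum b_j+2r$ crossings, and can be written down in polynomial time.

We check that $K$ is a knot. The leading minors of the Gram matrix of $\Lambda(\mathbf w)$ satisfy $D_i=w_iD_{i-1}-D_{i-2}$, with $(D_{-1},D_0)=(0,1)$. Modulo two, an even entry of $\mathbf w$ changes the pair of consecutive minors by $(x,y)\mapsto(y,x)$, and an odd entry changes it by $(x,y)\mapsto(y,x+y)$. The first entry is even and produces $(1,0)$. Since $b_j-3$ is even, $I_j$ takes $(1,0)$ to $(1,1)$. The odd entry following $I_j$, for $j<r$, takes this back to $(1,0)$. The last entry is even and fixes $(1,1)$. So the determinant is odd.

By \eqref{eq:sig},
$$-\sigma(K)=2r+\kappa(MC+2r)-M\sum_j s_j>0.$$
It remains to show that $g_4(K)=-\sigma(K)/2$ if and only if the given instance is solvable.

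Suppose that it is solvable. The numbers $b_j$ belonging to any one bin then have sum at most $MC+r\le A$. Proposition \ref{prop:surface} and Murasugi's inequality give $g_4(K)=-\sigma(K)/2$.

Conversely, suppose that $g_4(K)=-\sigma(K)/2$. Apply Proposition \ref{prop:pack} to the runs of twos in the strings $I_j$. We obtain a packing $h$ of the numbers $b_j-2=Ms_j-1$ into bins of sizes at most $a_i+2$. As $Ms_j-1\ge7$, the bins with $i>\kappa$ are empty. For $i\le\kappa$ we have
$$M\sum_{h(j)=i}s_j\le A+2+r=MC+3r+3<M(C+1).$$
Hence $\sum_{h(j)=i}s_j\le C$, and $h$ solves the instance.

Finally, the signature can be computed from the diagram in polynomial time, so an algorithm for $g_4$ would decide whether $g_4=|\sigma|/2$.
\endproof

The surfaces in Proposition \ref{prop:surface} are ribbon, so both theorems also hold with the ribbon genus in place of $g_4$.


\section{Lens spaces}
\label{sec:lens}

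A general definite filling need not be spin, and so Lemma \ref{lem:ones} has no counterpart here. Instead we use long runs of twos to control the embedding, and ask for bins to be filled exactly.

Let $b_1,\dots,b_n\ge7$, $B\ge2$ and $m\ge1$ be integers, and put $H=B+3$. Consider the string
$$\mathbf x=(H+2,\,b_1,\,H+3,\,\dots,\,b_n,\,H+3,\,2^{[B-1]},\,H+3,\,\dots,\,2^{[B-1]},\,H+2),$$
which contains $m$ runs $2^{[B-1]}$. Thus the $n$ entries $b_j$ and the $m$ runs are separated from one another by single entries $H+3$. The length of $\mathbf x$ is $2n+1+mB$. Let $L=L(\mathbf x)$.

\begin{proposition}\label{prop:fill}
If $b_1,\dots,b_n$ can be partitioned into $m$ classes, each with sum $B$, then $\beta(L)\le2n+1$.
\end{proposition}

\begin{proposition}\label{prop:obstr}
The number $t=\beta(L)-(2n+1)$ is nonnegative, and the lattice
$$\langle b_1\rangle\oplus\dots\oplus\langle b_n\rangle\oplus\zz^t$$
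contains $m$ pairwise orthogonal vectors of square $B$.
\end{proposition}

\proof[Proof of Proposition \ref{prop:fill}]
The plumbing $X(\mathbf x)$ contains $n$ spheres of squares $-b_j$ and $m$ chains of $B-1$ spheres of square $-2$. These spheres and chains are pairwise disjoint. Tube together the spheres in each class of the partition, using disjoint arcs which avoid the other spheres just listed. This gives $m$ disjoint spheres of square $-B$, disjoint from the chains.

Join each new sphere to a different chain by a further arc. Regular neighbourhoods give $m$ disjoint copies of the boundary connected sum $X(B)\,\natural\,X(2^{[B-1]})$. Each copy has $b_2=B$ and boundary $L(B,1)\#-L(B,1)$. This boundary also bounds a rational homology ball, namely the product of a punctured $L(B,1)$ with an interval. Replace each copy by such a ball. By the Mayer--Vietoris sequence with rational coefficients, the result is negative-definite and has second Betti number $(2n+1+mB)-mB$.
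\endproof

\proof[Proof of Proposition \ref{prop:obstr}]
By Lemma \ref{lem:dual}, the dual string $\mathbf x^*$ consists of $2^{[H]}$, followed by
$$(3,\ 2^{[b_j-3]},\ 3,\ 2^{[H]})\qquad\mbox{for }j=1,\dots,n,$$
followed by $m$ copies of $(B+2,\ 2^{[H]})$. Let $\ell$ be its length. If $W$ is a negative-definite filling of $L$ with $b_2(W)=\beta(L)$, then $X(\mathbf x^*)\cup W$ is closed and negative-definite. Donaldson's theorem gives an embedding of $\Lambda(\mathbf x^*)$ in $\zz^{\ell+\beta(L)}$.

Each run of twos in $\mathbf x^*$ has length at least four. By Lemma \ref{lem:run}, a run $R$ of length $l$ is embedded as $e^R_0-e^R_1,\dots,e^R_{l-1}-e^R_l$, and the \emph{blocks} $\{e^R_0,\dots,e^R_l\}$ of different runs are disjoint. There is one more run than there are entries greater than two, so the blocks account for exactly $\ell+1$ basis vectors. Write $\one_R$ for the sum of the block of $R$, and $e^R_-$ and $e^R_+$ for its first and last members.

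Let $v$ be a vertex of weight greater than two, with the run $R'$ on its left and $R''$ on its right. Its products with the vertices of weight two show that
\begin{equation}\label{eq:vertex}
v=e^{R'}_+-e^{R''}_-+\sum_R\gamma_R(v)\one_R+\bar v,
\end{equation}
where $\gamma_R(v)\in\zz$ and $\bar v$ is supported outside the blocks. If $\gamma_R(v)\ne0$, then $v\cdot v$ is at least the length of $R$. Observe that each vector $e^R_\pm$ occurs as one of the first two terms of \eqref{eq:vertex} for at most one $v$.

If $v$ has weight three, it follows that every $\gamma_R(v)$ vanishes and that $\bar v$ is a unit vector. The $2n$ vertices of weight three are pairwise orthogonal, and hence so are these unit vectors. Let $R_j$ be the run $2^{[b_j-3]}$, and write $f_j$ and $-f'_j$ for the unit vectors belonging to its left and right neighbours. We have now found $\ell+1+2n$ distinct basis vectors, up to sign. So $t\ge0$, and the remaining basis vectors span a copy of $\zz^t$.

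Now let $v$ have weight $B+2$. Since $H>B+2$, we have $\gamma_R(v)=0$ unless $R$ is one of the $R_j$. Orthogonality to the two neighbours of $R_j$ gives
$$v\cdot f_j=v\cdot f'_j=\gamma_{R_j}(v).$$
Therefore $v=e^{R'}_+-e^{R''}_-+y$, where $y$ has square $B$ and lies in the span of $\zz^t$ and the vectors
$$z_j=\one_{R_j}+f_j+f'_j.$$
The $z_j$ are orthogonal to each other and to $\zz^t$, and $z_j\cdot z_j=(b_j-2)+2=b_j$. The $m$ vertices of weight $B+2$ are pairwise orthogonal, and therefore so are the $m$ vectors $y$.
\endproof

We reduce from three-dimensional matching. An instance consists of three disjoint copies $U_1,U_2,U_3$ of $\{1,\dots,k\}$ and a set of triples $T\subset U_1\times U_2\times U_3$. Let $\mu(T)$ be the largest number of pairwise disjoint triples in $T$. Petrank \cite{pet} proved that there are constants $D$ and $\varepsilon>0$ with the following property: among instances in which each element lies in at most $D$ triples, it is NP-hard to distinguish those with $\mu(T)=k$ from those with $\mu(T)\le(1-\varepsilon)k$. We may assume that every element lies in some triple, since otherwise $\mu(T)<k$.

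We encode an instance by integers, following the reduction of Garey--Johnson \cite[Theorem 4.3]{gj}. Let $m=|T|$ and $\rho=10k$. An \emph{item} has a type $s\in\{0,1,2,3\}$ and a weight
$$(1000+5^s)\rho^4+\eta\rho^3+\xi.$$
The items are as follows.
\begin{itemize}
\item For each triple $(x_1,x_2,x_3)\in T$ there is one item of type $0$, with $\eta=0$ and $\xi=-(x_1+x_2\rho+x_3\rho^2)$.
\item For $s=1,2,3$ and each $x\in U_s$ there are as many items of type $s$ as there are triples containing $x$, all with $\xi=x\rho^{s-1}$. One of them is \emph{marked}, and has $\eta=1$ if $s=1,2$ and $\eta=-2$ if $s=3$. The others have $\eta=0$.
\end{itemize}
There are $m$ items of each type. Let $n=4m$, let $b_1,\dots,b_n$ be the weights, and let $B=4156\rho^4$. For every item we have
\begin{equation}\label{eq:bounds}
|\xi|<\rho^3/8,\qquad|\eta\rho^3+\xi|<\rho^4/4,\qquad B/5<b_j<B/3.
\end{equation}
By a \emph{group} we mean four items, namely the item of a triple together with one item for each element of that triple, these three being all marked or all unmarked.

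\begin{lemma}\label{lem:groups}
(a) A list of items, in which repetition is allowed, has total weight $B$ if and only if it is a group.\\
(b) A nonempty sum $\sum\pm b_j$, taken over items of distinct types, is nonzero.
\end{lemma}

\proof
(a) Each group has weight $B$. Conversely, by \eqref{eq:bounds} a list of weight $B$ has exactly four terms, and comparing multiples of $\rho^4$ gives $\sum5^s=156=1+5+25+125$. By uniqueness of base five expansions each type occurs once. Next $|\sum\xi|<\rho^3$, so both $\sum\eta$ and $\sum\xi$ vanish. The first condition says that all or none of the items of nonzero type are marked. Since $k<\rho$, the second says that their elements form the triple of the item of type $0$.

(b) If the sum vanishes, then by \eqref{eq:bounds} so does $\sum\pm(1000+5^s)$. As $|\sum\pm5^s|<1000$, this forces $\sum\pm5^s=0$, which is impossible for distinct powers of five.
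\endproof

\proof[Proof of Theorem \ref{thm:lens}]
Form $\mathbf x$ and $L$ from the numbers above. The length and the entries of $\mathbf x$ are bounded by a polynomial in $k$, so this takes polynomial time.

Suppose that $\mu(T)=k$, and choose $k$ disjoint triples. Group the item of each chosen triple with the marked items of its elements. Each element has as many unmarked items as it has unchosen triples, so the remaining items can also be divided into groups. By Propositions \ref{prop:fill} and \ref{prop:obstr}, $\beta(L)=8m+1$.

We claim that for every instance
\begin{equation}\label{eq:gap}
\beta(L)\ge8m+1+\frac{k-\mu(T)}{13}.
\end{equation}
Let $y_1,\dots,y_m$ be the vectors given by Proposition \ref{prop:obstr}, and write
$$y_i=\sum_j\gamma_{ij}z_j+y_i^\circ,$$
where $z_j$ generates $\langle b_j\rangle$ and $y_i^\circ\in\zz^t$. Say that $y_i$ \emph{uses} the $j$th item if $\gamma_{ij}\ne0$, and that $y_i$ is \emph{exact} if $y_i^\circ=0$. Let $e$ be the number of vectors which are not exact.

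We first bound $e$ in terms of $t$. Since $\sum_j\gamma_{ij}^2b_j\le B$ and $b_j>B/5$, each $y_i$ uses at most four items. Bessel's inequality for $z_j$ and the orthogonal vectors $y_i$ reads
$$\sum_i\frac{(\gamma_{ij}b_j)^2}{B}\le b_j.$$
Thus $\sum_i\gamma_{ij}^2\le B/b_j<5$, and each item is used by at most four vectors. So each $y_i$ shares an item with at most twelve others. Choosing greedily, we find at least $e/13$ vectors which are not exact and no two of which share an item. Their components $y_i^\circ$ are nonzero and pairwise orthogonal. Hence $t\ge e/13$.

If $y_i$ is exact then $\sum_j\gamma_{ij}^2b_j=B$. By Lemma \ref{lem:groups}(a), it uses exactly the four items of a group, each with coefficient $\pm1$. The product of two exact vectors is then a signed sum of the weights of the items they share. By Lemma \ref{lem:groups}(b) and orthogonality, they share none. We therefore have $m-e$ disjoint groups, which cover all but $e$ of the items of type $1$. At least $k-e$ of these groups contain marked items. Each element has only one marked item, so the triples of those groups are pairwise disjoint. Hence $\mu(T)\ge k-e$. Together with $t\ge e/13$ this proves \eqref{eq:gap}.

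Finally, $8m+1\le9Dk$. So if $\mu(T)\le(1-\varepsilon)k$, then \eqref{eq:gap} gives
$$\beta(L)\ge\left(1+\frac{\varepsilon}{117D}\right)(8m+1).$$
By Petrank's theorem, any positive $\delta<\varepsilon/(117D)$ has the required property.
\endproof

There is no analogue of \eqref{eq:gap} in our proof of Theorem \ref{thm:bridge}. Once a surface has genus greater than $|\sigma|/2$ its branched double cover is indefinite, and Donaldson's theorem no longer applies. Thus we do not know whether the four-genus of a two-bridge knot is hard to approximate. Nor do we show that the decision problem in Theorem \ref{thm:bridge} lies in NP, and our arguments do not apply to the topological four-genus.


\begin{thebibliography}{99}
\bibitem{amp} P.~Aceto, D.~McCoy \& J.~Park. \textsl{Definite fillings of lens spaces}, arXiv:2208.02586.
\bibitem{survey} P.~Aceto, D.~McCoy \& J.~Park. \textsl{A survey on embeddings of 3-manifolds in definite 4-manifolds}, arXiv:2407.03692.
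\bibitem{bklmr} S.~Baader, A.~Kjuchukova, L.~Lewark, F.~Misev \& A.~Ray. \textsl{Average four-genus of two-bridge knots}, arXiv:1902.05721.
\bibitem{don} S.~K.~Donaldson. \textsl{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J.~Diff.~Geom. {\bf 26} (1987), 397--428.
\bibitem{fm} P.~Feller \& D.~McCoy. \textsl{On 2-bridge knots with differing smooth and topological slice genera}, Proc. Amer. Math. Soc. {\bf 144} (2016), 5435--5442.
\bibitem{fp} A.~T.~H.~Fung \& J.~Park. \textsl{Forbidden configurations and definite fillings of lens spaces}, arXiv:2601.11083.
\bibitem{gj} M.~R.~Garey \& D.~S.~Johnson. \textsl{Computers and intractability}, W.~H.~Freeman, 1979.
\bibitem{gl} C.~McA.~Gordon \& R.~A.~Litherland. \textsl{On the signature of a link}, Invent. Math. {\bf 47} (1978), 53--69.
\bibitem{kt} L.~H.~Kauffman \& L.~R.~Taylor. \textsl{Signature of links}, Trans. Amer. Math. Soc. {\bf 216} (1976), 351--365.
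\bibitem{lisca} P.~Lisca. \textsl{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. {\bf 11} (2007), 429--472.
\bibitem{lv} C.~Livingston \& C.~A.~Van Cott. \textsl{The four-genus of connected sums of torus knots}, Math. Proc. Cambridge Philos. Soc. {\bf 164} (2018), 531--550.
\bibitem{dmrst} A.~de Mesmay, Y.~Rieck, E.~Sedgwick \& M.~Tancer. \textsl{The unbearable hardness of unknotting}, Adv. Math. {\bf 381} (2021), 107648.
\bibitem{mur} K.~Murasugi. \textsl{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. {\bf 117} (1965), 387--422.
\bibitem{nag} S.~Nagami. \textsl{On spin structures of double branched covering spaces}, Osaka J. Math. {\bf 37} (2000), 425--440.
\bibitem{os06} B.~Owens \& S.~Strle. \textsl{Rational homology spheres and the four-ball genus of knots}, Adv. Math. {\bf 200} (2006), 196--216.
\bibitem{os12} B.~Owens \& S.~Strle. \textsl{Dehn surgeries and negative-definite four-manifolds}, Selecta Math. {\bf 18} (2012), 839--854.
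\bibitem{pet} E.~Petrank. \textsl{The hardness of approximation: gap location}, Comput. Complexity {\bf 4} (1994), 133--157.
\bibitem{rie} O.~Riemenschneider. \textsl{Deformationen von Quotientensingularit\"aten (nach zyklischen Gruppen)}, Math. Ann. {\bf 209} (1974), 211--248.
\end{thebibliography}
\end{document}
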